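\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\X{{\mathfrak X}}
\newcommand\CS{{\mathfrak C}}
\newcommand\DS{{\mathfrak D}}
\newcommand\fraka{{\mathfrak a}}
\newcommand\frakb{{\mathfrak b}}
\newcommand\Ti{\Theta}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ep{\epsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ssm{\smallsetminus}
\newcommand\noin{\noindent}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\uni}{uni}
\DeclareMathOperator{\dec}{dec}
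\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[A tableau Giambelli formula for classical $G/P$ spaces]
{A tableau Giambelli formula for classical $G/P$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tamvakis expressed the Schubert classes on symplectic and orthogonal
partial flag varieties in terms of theta, eta, and Schur polynomials,
with coefficients that are computed recursively from transition trees.
He asked for a tableau formula for these coefficients. We prove such a
formula for every parabolic subgroup in types B, C, and D. It also
applies to equivariant cohomology and to degeneracy loci. The tableaux
involved have $k$-strict shape, and reduce to those of Kra\'skiewicz
and Lam when $k=0$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

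The Giambelli problem for a homogeneous space $G/P$ asks for explicit
polynomials which express the Schubert classes in terms of special
generators of the cohomology ring. For the general linear group it was
solved by Buch, Kresch, Tamvakis, and Yong \cite{BKTY}. In their
formula, the class indexed by a permutation $w$ is a sum of products of
Schur polynomials, with one term for each sequence of Young tableaux,
suitably bounded below, whose entries spell a reduced word for $w$. The
tableaux come from the rule of Edelman--Greene \cite{EG} and
Fomin--Greene \cite{FG} for the Schur expansion of a Stanley symmetric
function.

The remaining classical groups were treated by Tamvakis \cite{T1}. Here
one Schur factor is replaced by a theta or eta polynomial
\cite{BKT1, BKT2}. This factor is indexed by a $k$-strict partition,
where $k$ measures how far the largest subspace in the flag is from
being maximal isotropic. It occurs with a {\em mixed Stanley
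coefficient} $e^w_\la$, the number of leaves of shape $\la$ in a tree
which is grown from $w$ by the transition equations of \cite{LS, B}.
This description is recursive, and passes through Weyl group elements
of larger rank than $w$. In \cite[Introduction and \S 2.2]{T1},
Tamvakis asked for tableau formulas, like those of type A, for the
mixed Stanley coefficients and for the coefficients in his Giambelli
formula.

When $k=0$ the answer is supplied by the tableaux of Kra\'skiewicz
\cite{Kr} and T.\ K.\ Lam \cite{La}; see \cite{Yo} for the splitting
formula in this case and \cite{AHHP} for a $K$-theoretic version of the
tableaux. For $k>0$ there are monomial tableau formulas \cite{T3} and
raising operator formulas \cite{T4} for special classes of Weyl group
elements. As far as we know, no tableau rule for the numbers $e^w_\la$
has been given for any positive $k$. In this paper we find one for all
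$k$ and $w$, in each of the types B, C, and D.

We describe the symplectic case. A word is {\em unimodal} if it is
strictly decreasing and then strictly increasing. Let $\uni(c)$ be the
length of a longest unimodal subword of a word $c$, and $\dec_k(c)$ the
length of a longest strictly decreasing subword with all letters at
least $k$. For a word $c$ and a $k$-strict partition $\la$, put
\[
m_k(c)=\max(\uni(c),\,\dec_k(c)+2k), \qquad
m_k(\la)=\max(\la_1,\,\ell(\la)+2k).
\]
A filling of $\la$ with nonnegative integers is read as follows. If
$m_k(\la)=\la_1$, then the first row is removed and placed at the
{\em beginning} of the word. Otherwise the first column is removed and
placed at the {\em end} of the word, and $k$ drops by one. The rest of
the filling is read in the same way. We have a {\em $k$-decomposition
tableau} if, at every stage, the row removed is unimodal or the column
removed is decreasing with entries at least $k$, and the current word
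and the current shape have the same value of $m_k$. Theorem
\ref{mainC} states that $e^w_\la$ counts the $k$-decomposition tableaux
of shape $\la$ whose word is a reduced word for $w$.

To state the resulting Giambelli formula, fix integers
$0\leq a_1<\cdots<a_p<n$. Let $\X$ be the variety of flags of isotropic
subspaces $E_1\subset\cdots\subset E_p$ in the symplectic space
$E=\C^{2n}$, with $\dim E_i=n-a_{p+1-i}$. It carries the vector bundles
$Q_1=E/E_p$ and $Q_i=E_{p+2-i}/E_{p+1-i}$ for $2\leq i\leq p$. If the
descents of the signed permutation $w$ of $\{1,\ldots,n\}$ lie among
the $a_i$, then its Schubert class in $\HH^*(\X,\Z)$ is
\begin{equation}
\label{intro}
[\X_w]=\sum_{(T_1,\ldots,T_p)}
\Ti_{\la(T_1)}(Q_1)\,s_{\la(T_2)'}(Q_2)\cdots s_{\la(T_p)'}(Q_p).
\end{equation}
Here $T_1$ is an $a_1$-decomposition tableau, each $T_i$ with $i\geq 2$
is a semistandard Young tableau with entries greater than $a_{i-1}$,
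and $\word(T_1)\col(T_2)\cdots\col(T_p)$ is a reduced word for $w$. We
write $\la(T)$ for the shape of $T$, $\la(T)'$ for its conjugate, and
$\col(T)$ for the column word. Formula (\ref{intro}) has the same form
as the type A formula of \cite{BKTY}. In type D each tableau carries a
power of two, as it does in Lam's rule for $k=0$.

The proof shows that the number of tableaux obeys the transition
equations. Little \cite{Li} realized these equations in type A by a
bumping algorithm on reduced words, and Hamaker and Young \cite{HY}
proved that his algorithm preserves the Edelman--Greene recording
tableau. Billey, Hamaker, Roberts, and Young \cite{BHRY} extended both
results to the hyperoctahedral group and Kra\'skiewicz insertion. We
use the same bumps. The new point is that they preserve the statistic
$m_k$, for which we have no insertion algorithm at our disposal. We
prove this directly, one step of the bump at a time, by following two
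wires through the wiring diagram. The argument also works in type D,
where the steps branch and must be counted with weights.

The tableaux are defined in \S \ref{prelims}, and the invariance of
$m_k$ is proved in \S \ref{subwords}. We obtain the rule for the mixed
Stanley coefficients in \S \ref{transition}, and the symplectic
Giambelli and degeneracy locus formulas in \S \ref{giambelli}. The
lemmas of \S \ref{subwords} and \S \ref{transition} are proved in types
C and D together, and the orthogonal case is completed in \S \ref{ogps}.

\section{Preliminaries}
\label{prelims}

\subsection{Weyl groups and $k$-strict partitions}
\label{weyl}

Throughout the paper we set $\ep=0$ in type C and $\ep=1$ in type D. A
signed permutation $w$ is a bijection of $\Z\ssm\{0\}$ which satisfies
$w(-i)=-w(i)$ and moves finitely many integers. We write $w_i=w(i)$ and
$\ov{\imath}=-i$. The Weyl group $W_\infty$ of type C consists of all
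signed permutations, and the Weyl group $\wt{W}_\infty$ of type D of
those with an even number of negative entries among $w_1,w_2,\ldots$.
For distinct nonzero integers $r$ and $i$, with $i\neq -r$ in type D,
let $t_{ri}$ be the reflection which exchanges $r$ with $i$ and $-r$
with $-i$. The simple reflections are $s_j=t_{j,j+1}$ for $j\geq 1$,
together with $s_0=t_{1,-1}$ in type C and $s_0=t_{2,-1}$ in type D.

A {\em word} $c=c_1\cdots c_\ell$ is a finite sequence of nonnegative
integers. Its product is $s_{c_1}\cdots s_{c_\ell}$, and $c(h)$ denotes
the value of this product at $h$. The word is {\em reduced} if its
product has length $\ell$. Subwords need not be consecutive. The
descents of $w$ are the $j$ with $\ell(ws_j)<\ell(w)$.

Fix $k\geq 0$. An element $w$ is {\em increasing up to $k$} if
$0<w_1<\cdots<w_k$ in type C, and if $|w_1|<w_2<\cdots<w_k$ in type D.
It is {\em $k$-Grassmannian} if in addition $w_{k+1}<w_{k+2}<\cdots$. A
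partition $\la$ is {\em $k$-strict} if it has no repeated part greater
than $k$, and $\ell(\la)$ is its number of parts. In type D a
$k$-strict partition also has a {\em type}. This is $1$ or $2$ if
$k\geq 1$ and some part equals $k$, and is $0$ otherwise.

Let $w$ be $k$-Grassmannian. Put $u_i=|w_{k+1-i}|$ for $1\leq i\leq k$,
and let $\zeta_1>\zeta_2>\cdots$ be the absolute values of the negative
entries among $w_{k+1},w_{k+2},\ldots$. The {\em shape} of $w$ is the
$k$-strict partition whose $i$th column has length
\begin{equation}
\label{shape}
u_i+i-k-1+\#\{j\ |\ \zeta_j>u_i\}
\end{equation}
for $i\leq k$, and whose $j$th row has $\zeta_j-\ep$ boxes to the right
of column $k$. In type D with $k\geq 1$, its type is $0$, $1$, or $2$
according as $|w_1|=1$, $w_1>1$, or $w_1<-1$. Every (typed) $k$-strict
partition $\la$ is the shape of a unique $k$-Grassmannian element
$w_\la$, and $\ell(w_\la)=|\la|$; see \cite[\S 1.2 and \S 6]{T1}.

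\subsection{Mixed Stanley coefficients}
\label{msc}

Suppose that $w$ is increasing up to $k$ but not $k$-Grassmannian. Let
$r>k$ be the largest index with $w_r>w_{r+1}$, let $s$ be the largest
index with $w_s<w_r$, and put $v=wt_{rs}$. Then $\ell(v)=\ell(w)-1$.
Define
\[
\Phi(w)=\{vt_{ri}\ |\ i<r \ \text{ and } \ \ell(vt_{ri})=\ell(w)\},
\]
where $i$ may be negative. By \cite[Lemma 3 and \S 6]{T1}, the elements
of $\Phi(w)$ are increasing up to $k$, and repeated application of
$\Phi$ ends in $k$-Grassmannian elements after finitely many steps. The
type C {\em mixed Stanley coefficients} are therefore determined by
\begin{equation}
\label{rec}
e^w_\la=\sum_{w'\in\Phi(w)}e^{w'}_\la \qquad \text{and} \qquad
e^{w_\mu}_\la=\begin{cases} 1 & \text{if $\la=\mu$},\\
0 & \text{otherwise}.\end{cases}
\end{equation}
The same equations in type D define coefficients $d^w_\la$.

Let $\CS_w(X\,;Y,Z)$ and $\DS_w(X\,;Y,Z)$ be the double Schubert
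polynomials of types C and D \cite{BH, IMN}, in the notation of
\cite{T1}. According to \cite[Thm.\ 1 and \S 6]{T1}, if $w$ is
increasing up to $k$, then setting $Z=0$ and $y_i=0$ for $i>k$ turns
them into $\sum_\la e^w_\la\,\Ti_\la$ and $\sum_\la d^w_\la\,H_\la$,
respectively. Here $\Ti_\la$ and $H_\la$ are the theta and eta
polynomials of \cite{BKT1, BKT2}. We will not need their definitions,
since our arguments use only (\ref{rec}).

\subsection{Decomposition tableaux}
\label{dts}

In type D, to {\em flatten} a word is to replace each $0$ by $1$. In
type C flattening has no effect. A word is {\em unimodal} if its
flattening has the form $c_1>\cdots>c_i<\cdots<c_\ell$ or, in type D
only, the form $c_1>\cdots>c_i=1=c_{i+1}<\cdots<c_\ell$. It is
{\em $k$-decreasing} if its flattening satisfies
$c_1>\cdots>c_\ell\geq k$. Let $\uni(c)$ and $\dec_k(c)$ be the
greatest lengths of a unimodal and of a $k$-decreasing subword of $c$.
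For a word $c$ and a $k$-strict partition $\la$, set
\begin{align*}
m_k(c) &= \max(\uni(c),\ \dec_k(c)+2k-\ep), \\
m_k(\la) &= \max(\la_1,\ \ell(\la)+2k-\ep).
\end{align*}
Observe that $m_0(c)=\uni(c)$ and $m_0(\la)=\la_1$.

A nonempty $k$-strict partition $\la$ is {\em wide} if
$m_k(\la)=\la_1$, and {\em tall} otherwise. In the first case
$\la_1>k$, and in the second case $k\geq 1$. The {\em head} of $\la$ is
its first row if $\la$ is wide, and its first column if $\la$ is tall.
Removing the head leaves a $k^-$-strict partition $\la^-$, where
$k^-=k$ in the wide case and $k^-=k-1$ in the tall case.

Let $T$ be a filling of the boxes of $\la$ with nonnegative integers.
The entries in the head, read from left to right or from top to bottom,
form a word $\head(T)$. The other entries form a filling $T^-$ of
$\la^-$, which we always consider together with the parameter $k^-$.
The empty filling has the empty word, and otherwise
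\[
\word(T)=\begin{cases}
\head(T)\word(T^-) & \text{if $\la$ is wide}, \\
\word(T^-)\head(T) & \text{if $\la$ is tall}.
\end{cases}
\]

\begin{defn}
\label{maindef}
The filling $T$ is a {\em $k$-decomposition tableau} if it is empty, or
if

\smallskip
\noin (T1) $\head(T)$ is unimodal when $\la$ is wide, and
$k$-decreasing when $\la$ is tall;

\noin (T2) $m_k(\word(T))=m_k(\la)$; and

\noin (T3) $T^-$ is a $k^-$-decomposition tableau.

\smallskip
\noin We say that $T$ is a tableau {\em for $w$} if $\word(T)$ is a
reduced word for $w$.
\end{defn}

Given (T1), condition (T2) says that no unimodal subword of $\word(T)$
is longer than the head, if $k$-decreasing subwords are credited with
$2k-\ep$ extra letters when $k\geq 1$. When $k=0$ every head is a row.
In type C, reversing the rows then gives the Kra\'skiewicz tableaux for
$w^{-1}$, which are also known as decomposition tableaux.

\begin{example}
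\label{ex1}
In type C, the element $w=3\ov{1}254$ has eight reduced words. Four of
them, namely $2014$, $0241$, $2041$, and $0421$, are words of
$1$-decomposition tableaux:
\[
\begin{array}[t]{cccc} 2&0&1&4 \end{array} \qquad\quad
\begin{array}[t]{ccc} 4&0&2\\ 1 \end{array} \qquad\quad
\begin{array}[t]{ccc} 4&2&0\\ 1 \end{array} \qquad\quad
\begin{array}[t]{cc} 4&0\\ 2\\ 1 \end{array}
\]
The unimodal word $4201$ does not give a tableau of shape $(4)$,
because $m_1(4201)=5$. The shapes agree with the expansion
$\Ti_4+2\,\Ti_{(3,1)}+\Ti_{(2,1,1)}$ found from the transition tree of
$w$ in \cite[\S 2.2]{T1}.
\end{example}

\section{Longest subwords of reduced words}
\label{subwords}

\subsection{Wires and profiles}

Fix a large integer $N$. All letters in this section are at most $N-2$.
The integers $\pm1,\ldots,\pm N$ are called {\em slots}. For $h>0$
define the {\em rank} $\rho(h)=h-(1+\ep)/2$, and let
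$\rho(-h)=-\rho(h)$. We order the slots by declaring that $h<h'$ when
$\rho(h)<\rho(h')$. This is the usual order, except that $1$ and $-1$
are incomparable in type D. Note that
\begin{equation}
\label{ranks}
\rho(n)-\rho(-k-1)=n+k-\ep \qquad \text{for $n\geq 1$ and $k\geq 0$}.
\end{equation}
An {\em edge} is a pair of slots $(z,z')$ with $\rho(z')=\rho(z)+1$. It
is a {\em $j$-edge} if $s_j(z)=z'$, which holds for exactly one $j$.
The $j$-edges are then $(z,z')$ and $(-z',-z)$, and $s_j$ fixes all
other slots. In type D, the $0$-edges are $(-1,2)$ and $(-2,1)$.

A {\em wire} of the word $c=c_1\cdots c_\ell$ is a sequence of slots
$x=(x_0,\ldots,x_\ell)$ with $x_{t-1}=s_{c_t}(x_t)$ for each $t$. Its
right end $x_\ell$ is called its {\em index}. Two wires $x$ and $y$
{\em cross} at $t$ if $x_t$ and $y_t$ are the ends of a $c_t$-edge, and
then $-x$ and $-y$ also cross at $t$. Two slots or wires are
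{\em opposite} if we are in type D and each is the negative of the
other. Distinct wires which are not opposite are comparable at every
$t$, and their order changes exactly when they cross. By the usual
description of length in terms of inversions, $c$ is reduced if and
only if no two wires cross twice.

A {\em profile} is an integer valued function $g$ on the slots such
that $g(z)-g(z')\in\{0,1\}$ for every edge $(z,z')$. Thus $g$ is weakly
decreasing and $\wh{g}=g+\rho$ is weakly increasing. For a letter $j$,
let $(g*j)(h)$ be the largest of $g(h)$ and the numbers $g(z')+1$,
where $(z,z')$ runs over the $j$-edges with $z\geq h$. For a word $c$
put $g*c=g*c_1*\cdots*c_\ell$, evaluated from left to right.

\begin{lemma}
\label{profile}
The function $g*j$ is a profile, and $\wh{g*j}(h)\geq\wh{g}(s_jh)$ for
every slot $h$. Equality holds if $s_jh>h$.
\end{lemma}
\begin{proof}
Clearly $g*j$ is weakly decreasing. Let $(h,h')$ be an edge. To see
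that $(g*j)(h)\leq (g*j)(h')+1$, it suffices to check that
$g(z')\leq(g*j)(h')$ for each $j$-edge $(z,z')$ with $z\geq h$. This is
clear if $z'\geq h'$. Otherwise we are in type D, with $z=h=-2$ and
$z'=-h'$. Then $(h',2)$ is a $j$-edge, so
$(g*j)(h')\geq g(2)+1\geq g(z')$.

If $s_jh>h$, the definition gives $(g*j)(h)=g(s_jh)+1$, which is the
stated equality. If $s_jh\leq h$, then
$\wh{g*j}(h)\geq\wh{g}(h)\geq\wh{g}(s_jh)$.
\end{proof}

The next lemma is the basic way in which we use that a word is reduced.

\begin{lemma}
\label{follow}
Let $c=c_1\cdots c_\ell$ be reduced, let $g_0$ be a profile, and put
$g_t=g_{t-1}*c_t$. Let $x$ and $y$ be wires which are not opposite,
with $x_\ell<y_\ell$ and
$\wh{g}_\ell(x_\ell)=\wh{g}_\ell(y_\ell)=\tau$. Assume that
$\wh{g}_\ell(h)<\tau$ for all $h<x_\ell$. If $x$ and $y$ do not cross
at any of $t+1,\ldots,\ell$, then $\wh{g}_t(x_t)=\wh{g}_t(y_t)=\tau$.
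\end{lemma}
\begin{proof}
We use descending induction on $t$. Suppose that the conclusion holds
for $t$, and that $x$ and $y$ do not cross at $t,\ldots,\ell$. By Lemma
\ref{profile} we have
$\wh{g}_{t-1}(x_{t-1})\leq\wh{g}_{t-1}(y_{t-1})\leq\tau$, so it is
enough to prove that $\wh{g}_{t-1}(x_{t-1})=\tau$. If $x_{t-1}>x_t$,
this is the equality in Lemma \ref{profile}. Assume then that
$x_{t-1}\leq x_t$.

We claim that $g_{t-1}(x_t)=g_t(x_t)$. If not, there is a $c_t$-edge
$(z,z')$ with $z\geq x_t$ and $g_t(x_t)=g_{t-1}(z')+1=g_t(z)$. Since
$x_{t-1}\leq x_t$, we have $z\neq x_t$. Now $g_t$ is constant on the
interval $[x_t,z]$ and $g_t+\rho$ is constant on $[x_t,y_t]$, so these
two intervals meet only in $x_t$. This can happen only in type D, with
$x_t=-2$ and $\{z,y_t\}=\{1,-1\}$. But then $(x_t,y_t)=(-z',-z)$ is a
$c_t$-edge, and the wires cross at $t$. The claim follows.

If $x_{t-1}=x_t$ we are done. If $x_{t-1}<x_t$, then $x$ crosses at $t$
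the wire $x'$ with $x'_{t-1}=x_t$. These wires do not cross again, so
$x'_\ell<x_\ell$. On the other hand, Lemma \ref{profile} and the claim
give $\wh{g}_\ell(x'_\ell)\geq\wh{g}_{t-1}(x_t)=\tau$, contrary to our
assumption.
\end{proof}

\subsection{Cutting a word in two}

Let $\ka$ be either $-N$ or a positive slot, and consider the profile
$\phi(h)=\min(0,-\rho(h)-\rho(\ka))$. For words $\al$ and $\be$ define
\[
g^\al={\mathbf 0}*\al, \qquad f^\be(h)=(\phi*\be^{\mathrm{rev}})(-h), \qquad
G^\al=g^\al+\rho, \qquad F^\be=f^\be-\rho,
\]
where ${\mathbf 0}$ is the zero profile and $\be^{\mathrm{rev}}$ is
$\be$ read backwards. Thus $f^{j\be}(h)$ is the largest of $f^\be(h)$
and the numbers $f^\be(z)+1$, for $j$-edges $(z,z')$ with $z'\leq h$.
The function $G^\al$ is weakly increasing and $F^\be$ is weakly
decreasing. Lemma \ref{profile} shows that for any word $\ga$ and any
$j$-edge $(z,z')$,
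\begin{gather}
\label{mono}
G^{\al\ga}(h)\geq G^\al(\ga(h)), \qquad
F^{\ga\be}(\ga(h))\geq F^\be(h), \\
\label{step}
G^{\al j}(z)=G^\al(z'), \qquad F^{j\be}(z')=F^\be(z).
\end{gather}
Define
\[
L_\ka(\al\be)=\max_h\,(g^\al(h)+f^\be(h))=\max_h\,(G^\al(h)+F^\be(h)).
\]
This depends only on the concatenation $\al\be$. Indeed, whether we cut
$\al j\be$ before or after $j$, the recursions for $g$ and $f$ give
\begin{equation}
\label{insert}
L_\ka(\al j\be)=\max\Bigl(\max_h\,(g^\al(h)+f^\be(h)),\
\max_{(z,z')}\,(g^\al(z')+1+f^\be(z))\Bigr),
\end{equation}
where $(z,z')$ runs over the $j$-edges. In particular
$L_\ka(\al j\be)\geq L_\ka(\al\be)$.

Given $\al$, $\be$, and $\ka$, we say that a slot $h$ is
\begin{itemize}
\item {\em optimal} if $G^\al(h)+F^\be(h)=L_\ka(\al\be)$;
\item {\em low} if $G^\al(z)<G^\al(h)$ for all $z<h$;
\item {\em high} if $F^\be(z)<F^\be(h)$ for all $z>h$;
\item {\em free} if $F^\be(h)<-\rho(\ka)$.
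\end{itemize}
For the empty word we have $G^\emptyset=\rho$ and
$F^\emptyset(h)=-\max(\rho(h),\rho(\ka))$. The values of $F^\be$ at
$-N$ and $-N+1$ do not depend on $\be$, and therefore
$F^\emptyset\leq F^\be\leq-\rho(\ka)$. It follows that every free slot
is greater than $\ka$, and that for $\ka=-N$ all slots other than $-N$
are free.

\begin{lemma}
\label{cross}
Let $\al$ and $\be$ be reduced words, and let $x<y$ be slots which are
not opposite.

\smallskip
\noin {\em (a)} If $x$ is low and $G^\al(x)=G^\al(y)$, then the wires
of $\al$ with right ends $x$ and $y$ cross. If $\al=\al'j\al''$ and
they cross at the displayed letter $j$, along the edge $(z,z')$, then
$G^{\al'}(z')=G^\al(x)$.

\smallskip
\noin {\em (b)} If $y$ is high and free and $F^\be(x)=F^\be(y)$, then
the wires of $\be$ with left ends $x$ and $y$ cross. If
$\be=\be''j\be'$ and they cross at the displayed letter $j$, along the
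edge $(z,z')$, then $F^{\be'}(z)=F^\be(y)$.

\smallskip
\noin {\em (c)} If a slot $h\neq\pm N$ is high but not free, then the
index $i$ of the wire of $\be$ with left end $h$ satisfies
$\rho(i)\leq\rho(\ka)$.
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{follow} to $\al$ and the zero profile. If the
wires did not cross, their left ends would be comparable slots of equal
rank, which is impossible. The lemma then gives
$G^{\al'j}(z)=G^\al(x)$, and we conclude by (\ref{step}). Part (b) is
proved in the same way, using $\be^{\mathrm{rev}}$, the profile $\phi$,
and the slots $-y<-x$. Here we note that a value of $F^\emptyset$ below
$-\rho(\ka)$ determines the rank of the slot. In (c) we have
$F^\be(-N)=F^\be(h)$, and the constant wire $-N$ crosses no other.
Hence Lemma \ref{follow} gives $F^\emptyset(i)=-\rho(\ka)$.
\end{proof}

By the wire {\em through $h$} we will mean the wire of $\al\be$ which
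occupies the slot $h$ between $\al$ and $\be$.

\begin{lemma}
\label{isolated}
If $\al\be$ is reduced, then every free optimal slot is both low and
high.
\end{lemma}
\begin{proof}
Let $h$ be free and optimal. Choose $x\leq h$ of least rank with
$G^\al(x)=G^\al(h)$, and $y\geq h$ of greatest rank with
$F^\be(y)=F^\be(h)$. Then $x$ is low and $y$ is high and free, so it
suffices to rule out $x<y$. Since $h$ is optimal, monotonicity forces
$F^\be(x)=F^\be(h)$ and $G^\al(y)=G^\al(h)$. Both functions are
therefore constant on $[x,y]$.

If $x<y$ are not opposite, then by Lemma \ref{cross} the wires through
them cross both in $\al$ and in $\be$, a contradiction. If they are
opposite, then $x<\pm1<y$. The wires through $x$ and $1$ cross in
$\al$. The wires through $-1$ and $y$ cross in $\be$, and hence so do
those through $1$ and $x$. This is again a contradiction.
\end{proof}

\begin{lemma}
\label{identify}
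If $c$ is reduced, then $L_{-N}(c)=\uni(c)$, and $L_k(c)=\dec_k(c)$ for
$k\geq 1$.
\end{lemma}
\begin{proof}
Call a word $j_1\cdots j_m$ a {\em chain above $h$} if there are
$j_i$-edges $(z_i,z_i')$ with $z_i\geq z'_{i+1}$ for $i<m$ and
$z_m\geq h$. By induction, $g^c(h)$ is the greatest length of a subword
of $c$ which is a chain above $h$. Cutting $c$ at its right end, we see
that $L_\ka(c)$ is the maximum of $g^c$ over the slots of rank
$\rho(\ka)$. This proves the assertion about $\dec_k$.

Now let $\ka=-N$ and $L=L_{-N}(c)$. The chains are the subwords of
$\cdots21012\cdots$ in type C, and those of $\cdots320123\cdots$ or
$\cdots321023\cdots$ in type D. They coincide with the unimodal words,
apart from the words $\ga\ga'$ in which $\ga$ and the reverse of $\ga'$
are $1$-decreasing and end with the same letter $j$. If we are in type
D and $j\leq 1$, such a word is unimodal but is not a chain, and we set
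$\eta=1$. Otherwise it is a chain but is not unimodal, and we set
$\eta=0$. It suffices to show that if $c$ has such a subword with
$|\ga|+|\ga'|\geq L+\eta$, then it has a subword of the same length
which is a unimodal chain.

Write $c=\al\be$ with $\ga$ in $\al$ and $\ga'$ in $\be$, and let
$(z,z')$ be the $j$-edge with $z'\geq 2$. Then $g^\al(z)\geq|\ga|$ and
$f^\be(-z)\geq|\ga'|$. For every edge $(y,z)$ we have
$f^\be(y)\geq|\ga'|-\eta$, because $y\geq -z$ if $\eta=0$, while
$(y,-z)$ is an edge if $\eta=1$. Hence
$g^\al(y)\leq L-f^\be(y)\leq g^\al(z)$, and $z$ is low. By symmetry
$-z$ is high.

If $g^\al(z')<|\ga|$ and $f^\be(-z')<|\ga'|$, then
$G^\al(z)=G^\al(z')$ and $F^\be(-z')=F^\be(-z)$. By Lemma \ref{cross},
the wires through $z$ and $z'$ would then cross twice. So by symmetry
we may assume that $g^\al(z')\geq|\ga|$. We can then replace $\ga$ by a
$z'$-decreasing subword of $\al$ of the same length, and the result is
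a unimodal chain.
\end{proof}

\subsection{Dotted words}
\label{dotted}

A {\em dotted word} is a triple $\de=(\al,h,\be)$ such that $\al\be$ is
reduced and $h\neq\pm N$ is a slot. We picture a dot on the wire
through $h$, and regard it as occupying one position between $\al$ and
$\be$. The {\em index} of $\de$ is the index of this wire. A
{\em completion} of $\de$ is a word $c=\al j\be$ with $s_jh\neq h$. It
is {\em upward} if $s_jh>h$ and {\em downward} if $s_jh<h$.

Let $v$ be the product of $\al\be$, and let $r$ and $i$ be the indices
of the wires through $h$ and $s_jh$. The product of $c$ is $vt_{ri}$.
There are two possibilities.

If the two wires do not cross in $\al\be$, then $\ell(vt_{ri})>\ell(v)$
and $c$ is reduced. In this case the completion is upward if and only
if $i>r$, and we set $\de^*=c$.

If the two wires cross, they do so at a unique letter. Deleting that
letter from $c$ gives a reduced word for $v$, so $c$ is not reduced. In
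the vacated position, put a dot on the wire of index $r$. We obtain a
dotted word $\de^*$, the {\em partner} of $\de$ with respect to $c$.
The word $c$ is a completion of $\de^*$ as well, and the partner of
$\de^*$ is $\de$. Moreover, $c$ is upward for one of $\de$, $\de^*$ and
downward for the other. Indeed, the crossing of the wires of indices
$r$ and $i$ lies to the right of the dot in exactly one of the two. The
passage from $\de$ to $\de^*$ is a single step of a Little bump
\cite{Li, BHRY}.

We extend $L_\ka$ to dotted words by setting
\[
L_\ka(\al,h,\be)=\begin{cases}
L_\ka(\al\be)+1 & \text{if $h$ or $-h$ is both free and optimal},\\
L_\ka(\al\be) & \text{otherwise}.
\end{cases}
\]
For words and dotted words alike, put $M_0=L_{-N}$ and
$M_k=\max(L_{-N},\,L_k+2k-\ep)$ for $k\geq 1$. By Lemma
\ref{identify}, $M_k$ agrees with $m_k$ on reduced words.

\begin{prop}
\label{invariance}
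Let $\de$ be a dotted word whose index has absolute value greater than
$k$. Then $M_k(\de)=M_k(\de^*)$ for every completion of $\de$.
\end{prop}
\begin{proof}
Let $\de=(\al,h,\be)$ and $c=\al j\be$. Changing the sign of $h$
changes the sign of the dotted slot in the partner and affects none of
the numbers involved, so we may do this freely. We prove two claims.

\medskip
\noin {\em Claim 1. We have $M_k(\de)\geq M_k(c)$.}

Suppose that $L_\ka(c)>L_\ka(\de)$, where $\ka=-N$ or $\ka=k\geq 1$,
and put $L=L_\ka(\al\be)$. By (\ref{insert}) there is a $j$-edge
$(z,z')$ with $g^\al(z')+f^\be(z)\geq L$. It follows that $z$ and $z'$
are both optimal, that $f^\be(z)=f^\be(z')$, and that
\[
L_\ka(c)=G^\al(z')+F^\be(z)=L+1, \qquad L_\ka(\de)=L.
\]
We may assume that $h\in\{z,z'\}$, and then $h$ is not free. This rules
out $\ka=-N$, so we always have $L_{-N}(\de)\geq L_{-N}(c)$.

Let $\ka=k\geq 1$. Since $F^\be(z')=F^\be(z)-1$, the slot $z'$ is free.
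Hence $h=z$ and $z'\geq 2$. Every slot greater than $z$ is thus at
least $z'$, so $z$ is high. Lemma \ref{cross}(c) and the hypothesis
show that the index $i$ of $\de$ is at most $-k-1$. Using
(\ref{mono}), the equality $F^\be(z)=-\rho(k)$, and (\ref{ranks}), we
get
\[
L_{-N}(c)\geq g^c(i)\geq G^\al(z')-\rho(i)
=L_k(c)+\rho(k)-\rho(i)\geq L_k(c)+2k-\ep.
\]
Therefore $M_k(c)=L_{-N}(c)\leq L_{-N}(\de)$, and Claim 1 holds in this
case too.

\medskip
\noin {\em Claim 2. If $L_\ka(\de)>L_\ka(c)$, then $c$ is not reduced
and $L_\ka(\de^*)=L_\ka(\de)$.}

Here $L_\ka(c)$ and $L_\ka(\al\be)$ have the same value $L$, and we may
assume that $h$ is free and optimal. By Lemma \ref{isolated}, $h$ is
low and high.

Suppose that $s_jh>h$. Equation (\ref{insert}) gives
$G^\al(s_jh)+F^\be(h)\leq L$, so $G^\al(s_jh)=G^\al(h)$. By Lemma
\ref{cross}(a), the wires through $h$ and $s_jh$ cross in
$\al=\al'j'\al''$, along a $j'$-edge $(z,z')$ with
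$G^{\al'}(z')=G^\al(h)$. Thus $c$ is not reduced, and
$\de^*=(\al',z',\be')$ with $\be'=\al''j\be$. The word $\al''j$ sends
$h$ to $z'$, so $F^{\be'}(z')\geq F^\be(h)$ by (\ref{mono}). Hence
\[
L\leq G^{\al'}(z')+F^{\be'}(z')\leq L_\ka(\al'\be')\leq L_\ka(c)=L.
\]
We deduce that $z'$ is optimal for $\de^*$ and that
$F^{\be'}(z')=F^\be(h)$, so $z'$ is also free. Thus $L_\ka(\de^*)=L+1$.

If $s_jh<h$, then (\ref{insert}) gives $F^\be(s_jh)=F^\be(h)$. By Lemma
\ref{cross}(b), the wires cross in $\be=\be''j'\be'$, along a $j'$-edge
$(z,z')$ with $F^{\be'}(z)=F^\be(h)$. Now $\de^*=(\al',z,\be')$ with
$\al'=\al j\be''$. The slot $z$ is free, and $G^{\al'}(z)\geq G^\al(h)$
by (\ref{mono}). The same chain of inequalities shows that $z$ is
optimal and $L_\ka(\de^*)=L+1$. This proves Claim 2.

\medskip
If $M_k(\de)>M_k(c)$, we apply Claim 2 to a term which attains the
maximum in $M_k(\de)$. We find that $c$ is not reduced and
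$M_k(\de^*)\geq M_k(\de)>M_k(c)$. Exchanging the roles of the two
partners then gives $M_k(\de^*)=M_k(\de)$. The same argument applies if
$M_k(\de^*)>M_k(c)$. In the remaining case, Claim 1 shows that both
numbers equal $M_k(c)$.
\end{proof}

\section{Transition for decomposition tableaux}
\label{transition}

\subsection{Grassmannian elements}
\label{grass}

Let $w=w_\mu\neq 1$ be $k$-Grassmannian, and let $n$ be the largest
integer moved by $w$. Then $n>k$, and all letters in a reduced word for
$w$ are less than $n$. The entry of absolute value $n$ is in position
$k+1$ or $k$, and (\ref{shape}) gives the following description of the
two cases.

\smallskip
\noin (W) If $w_{k+1}=-n$, then $\mu_1=n+k-\ep$ and
$\ell(\mu)\leq n-k$, so $\mu$ is wide. Let $w^-$ be obtained from
$(w_1,\ldots,w_n)$ by deleting $-n$ and, in type D, changing the sign
of the entry $\pm1$.

\smallskip
\noin (T) If $k\geq 1$ and $|w_k|=n$, then $\ell(\mu)=n-k$ and
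$\mu_1<n+k-\ep$, so $\mu$ is tall. We have $w_k=n$ unless we are in
type D, $k=1$, and $\mu$ has type $2$. When $w_k=n$, let $w^-$ be
obtained from $(w_1,\ldots,w_n)$ by deleting $n$.

\smallskip
\noin In both cases $m_k(\mu)=n+k-\ep$, and $w^-$ is a
$k^-$-Grassmannian element of shape $\mu^-$.

\begin{lemma}
\label{peel}
{\em (a)} Every reduced word $c$ for $w$ has $m_k(c)=m_k(\mu)$.

\smallskip
\noin {\em (b)} A reduced word for $w$ can begin with a unimodal word
$U$ of length $n+k-\ep$ if and only if $\mu$ is wide. In that case
$Uc'$ is a reduced word for $w$ exactly when $c'$ is a reduced word for
$w^-$. In type C the word $U$ is unique. In type D, either $U$ is
unique and has one letter less than $2$, or there are two choices for
$U$, each with two letters less than $2$.

\smallskip
\noin {\em (c)} Let $k\geq 1$ and $D=(n-1,n-2,\ldots,k)$. If $c'D$ is a
reduced word for $w$ with $\uni(c')\leq m_k(\mu)-2$, then $w_k=n$. If
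$w_k=n$, then $c'D$ is a reduced word for $w$ exactly when $c'$ is a
reduced word for $w^-$.
\end{lemma}
\begin{proof}
(a) By (\ref{mono}) we have
\begin{equation}
\label{lower}
g^c(i)\geq\rho(c(i))-\rho(i)
\end{equation}
for any word $c$ and slot $i$. Taking $i=w^{-1}(n)$ gives
$\uni(c)\geq n+k-\ep$ in case (W), and $\dec_k(c)\geq n-k$ in case (T).
Clearly $\dec_k(c)\leq n-k$. To bound $\uni(c)$, let $x$ be a slot of
greatest rank with $g^c(x)=\uni(c)$. Then $x<n$, since $g^c(n)=0$. The
slot $x$ is low, and $G^c(x)=G^c(y)$ for every edge $(x,y)$. Lemma
\ref{cross}(a) shows that $w(x)>w(y)$ for all these edges. As $w$ is
increasing on the integers less than $-k$, we must have
$\rho(x)\geq\rho(-k-1)$. Therefore
$\uni(c)\leq\rho(n)-\rho(x)\leq n+k-\ep$.

\smallskip
(b) Give each slot $h$ the color $\s(h)=1$, $0$, or $-1$, according as
$w^{-1}(h)>k$, $|w^{-1}(h)|\leq k$, or $w^{-1}(h)<-k$. Then
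$\s(-h)=-\s(h)$, exactly $k$ of the slots $1,\ldots,n$ have color $0$,
and a $k$-Grassmannian element is determined by its coloring. We have
$\ell(s_jw)<\ell(w)$ if and only if $\s(z)>\s(z')$ on the $j$-edges
$(z,z')$. In that case $s_jw$ is $k$-Grassmannian with coloring
$\s s_j$. So a word $U$ begins a reduced word for $w$ if and only if
its letters, applied from left to right, each exchange two colors that
are in decreasing order.

Let $U$ be such a word which is unimodal, and put $b=1+\ep$. Write
$U=ABC$, where $A$ is decreasing, $C$ is increasing, and $B$ consists
of all the letters less than $b$. Let $\s_1$, $\s_2$, and $\s_3$ be the
colorings after $A$, $AB$, and $ABC$. Each letter $j$ of $A$ satisfies
$\s(j)\geq 0$, and each letter $j$ of $C$ satisfies $\s_3(j)\leq 0$.
Since $A$ and $C$ permute the slots in $[b,n]$, we obtain
\begin{equation}
\label{AC}
|A|\leq\#\{h\in[b,n]\ |\ \s_1(h)\geq 0\}, \qquad
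|C|\leq\#\{h\in[b,n]\ |\ \s_2(h)\leq 0\}.
\end{equation}
Writing $[\,\cdot\,]$ for the truth value of a statement, we also have
\begin{equation}
\label{B}
[\s_1(b)\geq 0]+|B|+[\s_2(b)\leq 0]\leq
1+\#\{h\in[1,b]\ |\ \s_1(h)=0\}.
\end{equation}
This is clear if $B$ is empty. If $B=0$ in type C, then $\s_1(1)=-1$
and $\s_2(1)=1$. If $|B|=1$ in type D, then
$\s_1(2)<\s_2(2)=\pm\s_1(1)$. If $|B|=2$, then $\s_1(2)<-|\s_1(1)|$, so
$\s_1(1)=0$, $\s_1(2)=-1$, and $\s_2(2)=1$. In each case (\ref{B})
follows. The colorings $\s_1$ and $\s_2$ agree on the slots $h>b$, and
each such $h\leq n$ contributes $1+[\s_1(h)=0]$ to the sum of the
bounds in (\ref{AC}). Hence $|U|\leq(n-b)+1+k=n+k-\ep$.

Suppose that equality holds. Then $A$ consists of all $j\in[b,n]$ with
$\s(j)\geq 0$, and $C$ of all $j\in[b,n]$ with $\s_3(j)\leq 0$. The
letter $n$ does not occur, so $\s(n)=-1$ and $\s_3(n)=1$. In particular
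we are in case (W). The word $A$ carries the color $-1$ from slot $n$
to slot $b$, since the letters it omits would exchange equal colors.
Likewise $C$, read backwards, carries the color $1$ from $n$ to $b$. On
$[b,n]$ we thus have
\[
\s_1=(-1,\s(b),\ldots,\s(n-1)), \qquad
\s_2=(1,\s_3(b),\ldots,\s_3(n-1)).
\]
It follows that $\s_3=\s$ on $[b,n-1]$, so that $A$ and $C$ are
determined by $w$, and that $B$ changes the color of $b$ from $-1$ to
$1$. In type C this means that $B=0$. In type D it means that $B=1$ if
$\s(1)=1$, that $B=0$ if $\s(1)=-1$, and that $B\in\{01,10\}$ if
$\s(1)=0$. In each of these three cases $\s_3(1)=-\s(1)$. Thus $\s_3$
is the coloring of $w^-$. Conversely, in case (W) the words $ABC$ just
described are unimodal of length $n+k-\ep$, and each of their letters
exchanges colors in decreasing order.

\smallskip
(c) If $w_{k+1}=-n$, then $c'(-k)=n$, and (\ref{lower}) gives
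$\uni(c')\geq n+k-1-\ep$, contrary to the hypothesis. Hence $|w_k|=n$.
The last letter of $c'D$ is $k$, so $w_k>w_{k+1}$ and $w_k=n$. The last
assertion holds because $w=w^-s_{n-1}\cdots s_k$ and
$\ell(w)=\ell(w^-)+n-k$.
\end{proof}

If $T$ is a decomposition tableau of tall shape $\la$, then
$\la_1<m_k(\la)$, and so
\begin{equation}
\label{drop}
\uni(\word(T^-))\leq m_{k-1}(\la^-)\leq m_k(\la)-2.
\end{equation}

\begin{prop}
\label{unique}
In type C there is exactly one $k$-decomposition tableau for $w_\mu$,
and it has shape $\mu$.
\end{prop}
\begin{proof}
We use induction on $|\mu|$, for all $k$ at once, the empty partition
being trivial. Let $T$ be a tableau for $w=w_\mu\neq 1$ of shape $\la$.
By (T2) and Lemma \ref{peel}(a) we have $m_k(\la)=m_k(\mu)$. If $\la$
is wide, then Lemma \ref{peel}(b) shows that $\mu$ is wide and
$\head(T)=U$. If $\la$ is tall, then $\head(T)$ is $k$-decreasing of
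length $n-k$, so it equals $D$, and $\mu$ is tall by (\ref{drop}) and
Lemma \ref{peel}(c). In both cases $\la$ and $\mu$ have the same head,
and $T^-$ is a tableau for $w^-$. By induction $T$ is unique and
$\la=\mu$. Conversely, attaching $U$ or $D$ to the tableau for $w^-$
gives a filling of $\mu$ whose word is a reduced word for $w$. It
satisfies (T2) by Lemma \ref{peel}(a).
\end{proof}

\subsection{Transition equations}
\label{tes}

Fix a $k$-strict partition $\la$. Let $\la^{(1)}=\la$,
$\la^{(2)}=\la^-,\ldots$ be the nonempty partitions obtained by
removing heads in turn, and let $k_1=k$, $k_2=k^-,\ldots$ be their
parameters. In the word of a filling of $\la$, the boxes of $\la^{(i)}$
occupy an interval of positions $I_i$. The head of $\la^{(i)}$ occupies
an interval $J_i$, at the left end of $I_i$ if $\la^{(i)}$ is wide and
at the right end if it is tall. Put $l_i=0$ in the first case and
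$l_i=k_i$ in the second.

Let $\de$ be a reduced word or a dotted word with $|\la|$ positions.
Its restriction $\de|I$ to an interval $I$ is again a reduced word or a
dotted word. We call $\de$ {\em admissible} if
\begin{equation}
\label{adm}
M_{k_i}(\de|I_i)=M_{l_i}(\de|J_i)=m_{k_i}(\la^{(i)})
\qquad \text{for all $i$}.
\end{equation}
For a reduced word these equations restate (T2) and (T1). In the tall
case this uses the inequality $2k_i-\ep>0$. The admissible reduced
words are therefore exactly the reduced words of the form $\word(T)$,
for $T$ a $k$-decomposition tableau of shape $\la$.

\begin{lemma}
\label{admlemma}
Let $\de$ be a dotted word with $|\la|$ positions and index $r>k$, and
let $c$ be a completion of $\de$. Then $\de$ is admissible if and only
if $\de^*$ is admissible.
\end{lemma}
\begin{proof}
Let $I$ be an interval. If neither $\de$ nor $\de^*$ has a dot in $I$,
then their restrictions to $I$ coincide. If just one has a dot in $I$,
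then the other restriction is $c|I$, which is a reduced completion of
the first. If both have a dot in $I$, then the restrictions are
partners. Proposition \ref{invariance} therefore gives
$M_l(\de|I)=M_l(\de^*|I)$, provided that each dotted restriction has an
index of absolute value greater than $l$. This proviso always holds for
$l=0$.

Suppose that one of $\de$, $\de^*$ is admissible. We show by induction
on $i$ that both satisfy (\ref{adm}). Assume that one of them has its
dot in $I_i$. Its part $\ga$ to the right of $I_i$ is made up of
$k-k_i$ earlier heads, all of tall partitions. These contain no dot, so
they are $1$-decreasing words by the induction hypothesis. The product
of a $1$-decreasing word lowers the absolute value of a slot by at most
one. The index $\ga(r)$ of the restriction to $I_i$ thus satisfies
$|\ga(r)|\geq r-(k-k_i)>k_i$. If $\la^{(i)}$ is tall and the dot lies
in $J_i$, then the restriction to $J_i$ has this same index. The
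previous paragraph now applies to both $M_{k_i}$ on $I_i$ and
$M_{l_i}$ on $J_i$.
\end{proof}

Let $w$ be increasing up to $k$ but not $k$-Grassmannian, with
$\ell(w)=|\la|$, and let $r$, $s$, and $v$ be as in \S \ref{msc}.
Choose $N$ so that $r\leq N-2$ and $v$ fixes all integers greater than
$N-2$. Let $\Delta$ be the finite set of admissible dotted words
$(\al,h,\be)$ of index $r$ such that $\al\be$ has product $v$.

\begin{lemma}
\label{flow}
Let $\omega$ be a numerical function on words. Assume that for each
$\de\in\Delta$, the sum of $\omega$ over the upward completions of
$\de$ equals its sum over the downward completions. If $\Omega(u)$
denotes the sum of $\omega$ over the admissible reduced words for $u$,
then
\[
\Omega(w)=\sum_{w'\in\Phi(w)}\Omega(w').
\]
\end{lemma}
\begin{proof}
Consider all pairs $(\de,c)$ with $\de\in\Delta$ and $c$ a completion
of $\de$. Give a pair the weight $\omega(c)$ if $c$ is upward and
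$-\omega(c)$ if $c$ is downward. By hypothesis the total weight is
zero. By Lemma \ref{admlemma} and \S \ref{dotted}, the pairs in which
$c$ is not reduced cancel under the involution
$(\de,c)\mapsto(\de^*,c)$.

In each remaining pair, $c$ is an admissible reduced word for an
element $vt_{ri}$ of length $\ell(w)$, and the sign is positive exactly
when $i>r$. Every such word $c$ occurs once. Indeed, $\de$ is recovered
by deleting the unique letter at which the wires of indices $r$ and $i$
cross, and it is admissible by Lemma \ref{admlemma}. The elements with
$i<r$ make up $\Phi(w)$. Finally, $v_{r+1}<v_{r+2}<\cdots$, and $v_s$
is the first of these entries to exceed $v_r$. Hence $i=s$ is the only
$i>r$ with $\ell(vt_{ri})=\ell(v)+1$, and it contributes $\Omega(w)$.
\end{proof}

\begin{thm}
\label{mainC}
Let $w\in W_\infty$ be increasing up to $k$, and let $\la$ be a
$k$-strict partition. Then $e^w_\la$ is equal to the number of
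$k$-decomposition tableaux for $w$ of shape $\la$.
\end{thm}
\begin{proof}
Both numbers vanish unless $|\la|=\ell(w)$. In type C every
$\de\in\Delta$ has one upward and one downward completion, so Lemma
\ref{flow} applies with $\omega=1$. Together with Proposition
\ref{unique}, this shows that the number of tableaux satisfies the
equations (\ref{rec}).
\end{proof}

\subsection{Reduced words}

The proof also yields a correspondence of Edelman--Greene type, along
with an analogue of Schensted's theorem on longest subsequences.

\begin{cor}
Let $w\in W_\infty$ be increasing up to $k$. There is a bijection
$c\mapsto(P,Q)$ from the reduced words for $w$ to the pairs in which
$P$ is a $k$-decomposition tableau for $w$, of some shape $\la$, and
$Q$ is a reduced word for $w_\la$. It satisfies
\[
\max(\uni(c),\,\dec_k(c)+2k)=\max(\la_1,\,\ell(\la)+2k).
\]
\end{cor}
\begin{proof}
Suppose that $w$ is not $k$-Grassmannian, and take all the dotted words
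of index $r$ with product $v$, admissible or not. The partner relation
arranges them into cycles and paths. As in the proof of Lemma
\ref{flow}, the two ends of the paths match the reduced words for $w$
with the reduced words for the elements of $\Phi(w)$. This is the
signed Little bump of \cite{BHRY}. It preserves $m_k$ by Proposition
\ref{invariance}, and admissibility for every shape by Lemma
\ref{admlemma}. Iterating gives a bijection which sends $c$ to a leaf
$w_\la$ of the transition tree and a reduced word $Q$ for it. By
Proposition \ref{unique}, the word of exactly one tableau $P$ for $w$
is sent to this leaf, and $P$ has shape $\la$. Lastly,
$m_k(c)=m_k(Q)=m_k(\la)$ by Lemma \ref{peel}(a).
\end{proof}

\section{Giambelli formulas and symplectic degeneracy loci}
\label{giambelli}

Fix sequences of nonnegative integers $\fraka\,:\,a_1<\cdots<a_p$ and
$\frakb\,:\,0=b_1<\cdots<b_q$. Put $a_0=0$,
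$Y_i=\{y_{a_{i-1}+1},\ldots,y_{a_i}\}$, and
$Z_j=\{z_{b_{j-1}+1},\ldots,z_{b_j}\}$. The column word $\col(T)$ of a
semistandard Young tableau lists its columns from left to right, each
one from bottom to top.

\begin{defn}
\label{seqdef}
An {\em $(\fraka,\frakb)$-sequence} for $w$ is a sequence of possibly
empty tableaux $(S_q,\ldots,S_2,T_1,T_2,\ldots,T_p)$ such that

\smallskip
\noin (i) $T_1$ is an $a_1$-decomposition tableau;

\noin (ii) for $i,j\geq 2$, the tableaux $T_i$ and $S_j$ are
semistandard, with entries greater than $a_{i-1}$ and $b_{j-1}$,
respectively;

\noin (iii) $\col(S_q)\cdots\col(S_2)\word(T_1)\col(T_2)\cdots\col(T_p)$
is a reduced word for $w$.
\end{defn}

For the geometric statement, suppose that $a_p,b_q<n$. Let $E$ be a
symplectic vector bundle of rank $2n$ with a flag of isotropic
subbundles $F_1\subset\cdots\subset F_n$, where $F_i$ has rank $i$.
Consider the bundle of isotropic flags $E_1\subset\cdots\subset E_p$ in
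$E$, with $E_i$ of rank $n-a_{p+1-i}$, and let $\X_w$ denote its
universal Schubert varieties \cite[\S 4.1]{T1}. Define $Q_i$ as in the
introduction, and let $\wh{Q}_j=F_{n-b_{j-1}}/F_{n-b_j}$. We write
$s_\la(V)$ for the Schur polynomial in the Chern roots of $V$, and
$\Ti_\la(V-V')$ for the theta polynomial in the Chern classes of
$V-V'$.

\begin{thm}
\label{giamthm}
Let $w\in W_\infty$, and suppose that the descents of $w$ lie in
$\fraka$ and those of $w^{-1}$ lie in $\frakb$. Then
\begin{equation}
\label{split}
\CS_w(X\,;Y,Z)=\sum\ \Ti_{\la(T_1)}(X\,;Y_1)\,
\prod_{i=2}^p s_{\la(T_i)'}(Y_i)\,\prod_{j=2}^q s_{\la(S_j)}(-Z_j),
\end{equation}
summed over all $(\fraka,\frakb)$-sequences for $w$. If $w$ fixes all
integers greater than $n$, then with the same range of summation,
\begin{equation}
\label{locus}
[\X_w]=\sum\ \Ti_{\la(T_1)}(Q_1-F_n)\,
\prod_{i=2}^p s_{\la(T_i)'}(Q_i)\,\prod_{j=2}^q s_{\la(S_j)}(\wh{Q}_j).
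\end{equation}
\end{thm}
\begin{proof}
For $u\in S_\infty$, let $c^u_\nu$ be the coefficient of $s_\nu$ in the
type A Stanley symmetric function of $u$. By \cite[Cor.\ 1]{T1},
\[
\CS_w(X\,;Y,Z)=\sum\ e^{u_1}_{\la^1}\,\Ti_{\la^1}(X\,;Y_1)\,
\prod_{i=2}^p c^{u_i}_{\la^i}\,s_{\la^i}(Y_i)\,
\prod_{j=2}^q c^{v_j}_{\nu^j}\,s_{(\nu^j)'}(-Z_j).
\]
The sum is over partitions $\la^i$, $\nu^j$, with $\la^1$ being
$a_1$-strict, and over the factorizations
$w=v_q\cdots v_2u_1u_2\cdots u_p$ in which the lengths add and, for
$i,j\geq 2$, the factors $u_i$ and $v_j$ are permutations fixing
$1,\ldots,a_{i-1}$ and $1,\ldots,b_{j-1}$, respectively. By
\cite[Thm.\ 3]{T1}, the class $[\X_w]$ is given by the same sum, with
$(X\,;Y_1)$, $Y_i$, and $-Z_j$ replaced by $Q_1-F_n$, $Q_i$, and
$\wh{Q}_j$.

The right factor $u_1\cdots u_p$ of $w$ is increasing up to $a_1$, and
it agrees with $u_1$ on $1,\ldots,a_1$. Theorem \ref{mainC} therefore
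applies to $u_1$. By \cite[Thm.\ 1.2]{FG}, the number $c^u_\nu$ counts
the semistandard tableaux of shape $\nu'$ whose column word is a
reduced word for $u$. A permutation fixes $1,\ldots,a$ exactly when the
letters in its reduced words exceed $a$. Substituting these
descriptions gives both formulas.
\end{proof}

As explained in \cite[\S 4.1]{T1}, equation (\ref{locus}) amounts to a
formula for the torus-equivariant Schubert classes. When the base is a
point, the bundles $F_j$ are trivial. Only the sequences with every
$S_j$ empty then contribute, and we obtain (\ref{intro}).

\begin{example}
Let $w=3\ov{1}\,\ov{2}$ and $\fraka=(1,2)$. The pairs $(T_1,T_2)$ in
(\ref{intro}) are
\[
\left(\ \begin{array}{cccc} 1&0&1&2\\ 1&0 \end{array},\ \emptyset\ \right)
\qquad \text{and} \qquad
\left(\ \begin{array}{ccc} 2&0&1\\ 1&0 \end{array},\ 2\ \right),
\]
with words $101201$ and $010212$. The successive heads in the first
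tableau are a row, a column, and a row. We find that
$[\X_w]=\Ti_{(4,2)}(Q_1)+\Ti_{(3,2)}(Q_1)\,c_1(Q_2)$, in agreement with
\cite[Table 1]{T1}.
\end{example}

\section{Tableau formulas for the orthogonal groups}
\label{ogps}

The type B Schubert polynomial of $w\in W_\infty$ is $2^{-s(w)}\CS_w$,
where $s(w)$ is the number of negative entries of $w$ \cite{BH, IMN}.
The odd orthogonal groups are thus covered by (\ref{split}). From now
on we work in type D.

Let $T$ be a $k$-decomposition tableau of shape $\la$. Each entry of
$T$ lies in the head of one of the partitions $\la^{(i)}$. We call it a
{\em row entry} if $\la^{(i)}$ is wide and a {\em column entry} if
$\la^{(i)}$ is tall. The row entries form an initial segment
$c_1\cdots c_m$ of $\word(T)$. Let $o(T)$ be the number of them which
are equal to $0$ or $1$. The number of wide $\la^{(i)}$ is the number
$\ell_k(\la)$ of parts of $\la$ greater than $k$.

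\begin{defn}
Let $\la$ be a typed $k$-strict partition. A {\em typed tableau} of
shape $\la$ is a $k$-decomposition tableau of that shape with no column
entry equal to $0$, if $\la$ has type $0$ or $1$, and no column entry
equal to $1$, if $\la$ has type $2$. Two typed tableaux of shape $\la$
for the same element are {\em equivalent} if one is obtained from the
other by changing some row entries from $0$ to $1$ or from $1$ to $0$.
We set
\[
\nu(T)=\ell_k(\la)+1-
\#\{\,|s_{c_1}\cdots s_{c_t}(1)|\ :\ 0\leq t\leq m\,\}.
\]
\end{defn}

The number $\nu(T)$ depends only on the class of $T$, and it is
nonnegative. Indeed, the value $|s_{c_1}\cdots s_{c_t}(1)|$ changes
only at the letters $0$ and $1$. A unimodal word has at most two such
letters, and if it has two, they are adjacent and the second restores
the previous value. Each wide head therefore contributes at most one
new value. For $k=0$ this is the exponent in Lam's rule
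\cite[Thm.\ 4.35]{La}, as formulated in \cite[\S 1.3]{T2}.

\begin{thm}
\label{mainD}
Let $w\in\wt{W}_\infty$ be increasing up to $k$, and let $\la$ be a
typed $k$-strict partition. Then
\[
d^w_\la=\sum_T 2^{\ell_k(\la)-o(T)}=\sum_{[T]}2^{\nu(T)},
\]
where the first sum is over the typed tableaux for $w$ of shape $\la$,
and the second is over their equivalence classes.
\end{thm}
\begin{proof}
Denote the first sum by $\Omega_\la(w)$. We may assume that
$|\la|=\ell(w)$, and we check that $\Omega_\la$ satisfies (\ref{rec}).

For a word $c$ of length $|\la|$, put
$\omega(c)=2^{\ell_k(\la)}\prod_t\omega_t(c_t)$, where $\omega_t(j)=1$
for $j\geq 2$ and
\[
(\omega_t(0),\omega_t(1))=\begin{cases}
(1/2,1/2) & \text{if $t$ is the position of a row entry},\\
(0,1) & \text{for a column entry, if $\la$ has type $0$ or $1$},\\
(1,0) & \text{for a column entry, if $\la$ has type $2$}.
\end{cases}
\]
Then $\Omega_\la(w)$ is the sum of $\omega$ over the admissible reduced
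words for $w$. Suppose that $w$ is not $k$-Grassmannian, and let
$\de=(\al,h,\be)\in\Delta$ have its dot in position $t$. If $|h|\geq3$,
there is one completion in each direction, and both use letters at
least $2$. If $|h|=2$, the letter $2$ is used in one direction and the
letters $0$, $1$ in the other, and $\omega_t(0)+\omega_t(1)=1$. If
$|h|=1$, the letter $0$ is used in one direction and $1$ in the other,
so we need $t$ to be the position of a row entry. Suppose instead that
$t\in J_i$ with $\la^{(i)}$ tall. Since $L_{-N}(\de|J_i)\leq|J_i|$,
equation (\ref{adm}) forces $L_{k_i}(\de|J_i)=|J_i|$. There are only
$|J_i|-1$ letters in $\de|J_i$, so $h$ or $-h$ is free for this
restriction and $\ka=k_i$. This gives $|h|>k_i\geq 1$, a contradiction.
Lemma \ref{flow} thus applies, and gives the first equation in
(\ref{rec}).

Next let $w=w_\mu$. We prove the second equation by induction on
$|\mu|$, the case $|\mu|=0$ being trivial. When $k\geq 1$, exchanging
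the letters $0$ and $1$ preserves decomposition tableaux, and exchanges
the types $1$ and $2$ both for typed tableaux and for $k$-Grassmannian
elements. We may therefore assume that $\la$ does not have type $2$.
Give $\la^-$ the type of $\la$ if $k^-\geq 1$, and type $0$ otherwise,
and do the same for $\mu^-$. Then $w^-=w_{\mu^-}$ whenever $w^-$ is
defined.

Suppose that $\Omega_\la(w)\neq 0$ or $\la=\mu$. As in the proof of
Proposition \ref{unique}, Lemma \ref{peel} and (\ref{drop}) show that
$m_k(\la)=m_k(\mu)$, and that either both partitions are wide, or both
are tall and $w_k=n$. In the tall case the only possible head is $D$,
as column entries $0$ are excluded, and
$\ell_{k-1}(\la^-)=\ell_k(\la)$. In the wide case the possible heads
$U$ have total weight $1/2$ by Lemma \ref{peel}(b), and
$\ell_k(\la^-)=\ell_k(\la)-1$. Condition (T2) holds automatically by
Lemma \ref{peel}(a), so in both cases
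$\Omega_\la(w_\mu)=\Omega_{\la^-}(w_{\mu^-})$. It remains to see that
$\la=\mu$ if and only if $\la^-=\mu^-$. This is clear unless $k=1$ and
the partitions are tall, where the type is lost. But a tall $1$-strict
partition has $\la_1\leq\ell(\la)$, and hence has a part equal to $1$.
So $\la$ has type $1$, and $\mu$ has type $1$ because $w_1=n$. This
completes the proof that $d^w_\la=\Omega_\la(w)$.

Finally we count the tableaux equivalent to a given $T$. Put
$\pi_t=|s_{c_1}\cdots s_{c_t}(1)|$, and form the multigraph on the set
$\{\pi_0,\ldots,\pi_m\}$ which has an edge from $\pi_{t-1}$ to $\pi_t$
whenever $c_t\leq 1$. It is connected, with $o(T)$ edges and
$\ell_k(\la)+1-\nu(T)$ vertices. The element $s_0s_1$ changes the signs
of $1$ and $2$. Hence switching $c_t$ between $0$ and $1$ multiplies
the product of the word on the left by the sign changes at $\pi_{t-1}$
and $\pi_t$, and leaves all the $\pi_t$ unchanged. A set of switches
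thus preserves the product exactly when the corresponding set of edges
has even degree at every vertex. The new word is then reduced and has
the same flattening, so it is the word of a typed tableau. There are
$2^{o(T)-\ell_k(\la)+\nu(T)}$ such sets of edges, and so the class of
$T$ contributes $2^{\nu(T)}$ to $\Omega_\la(w)$.
\end{proof}

\begin{cor}
Let $w\in\wt{W}_\infty$. Suppose that the descents of $w$ lie in
$\fraka$, or in $\fraka\cup\{0\}$ if $a_1=1$, and that those of
$w^{-1}$ lie in $\frakb$. Then
\[
\DS_w(X\,;Y,Z)=\sum\ 2^{\nu(T_1)}\,H_{\la(T_1)}(X\,;Y_1)\,
\prod_{i=2}^p s_{\la(T_i)'}(Y_i)\,\prod_{j=2}^q s_{\la(S_j)}(-Z_j).
\]
The sum is over the $(\fraka,\frakb)$-sequences for $w$ in which $T_1$
is a typed tableau, taken up to equivalence, and $\la(T_1)$ is its
typed shape.
\end{cor}
\begin{proof}
By \cite[Cor.\ 3]{T1}, the expansion used in the proof of Theorem
\ref{giamthm} holds for $\DS_w$, with $d^{u_1}_{\la^1}H_{\la^1}$ in
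place of $e^{u_1}_{\la^1}\Ti_{\la^1}$. Argue as before, using Theorem
\ref{mainD}.
\end{proof}

The Giambelli and degeneracy locus formulas for the even orthogonal
groups are obtained from this expansion of $\DS_w$ by substituting
characteristic classes for the variables \cite[\S 6]{T1}. They are
therefore sums over the same sequences of tableaux.

\begin{example}
Let $k=1$ and $w=\ov{2}4\ov{1}3$, whose reduced words are $302$ and
$032$. They are the words of the decomposition tableaux
\[
\begin{array}[t]{ccc} 3&0&2 \end{array} \qquad \text{and} \qquad
\begin{array}[t]{cc} 3&0\\ 2 \end{array}
\]
and both have $\nu(T)=0$. The column entries of the second tableau are
$3$ and $2$, so it counts once with type $1$ and once with type $2$.
Hence $\sum_\la d^w_\la H_\la=H_3+H_{(2,1)}+H'_{(2,1)}$, where the
prime indicates type $2$.
\end{example}

\end{document}
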